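\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Bayes-optimal recovery in the general sparse stochastic block model with unknown parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic block model (SBM) with constant degrees, Abbe and Sandon recover the communities with an error exponentially small in the degree, given only a lower bound on the community sizes. This paper removes that input and attains the exact optimal accuracy. There are three results: (i) when the signal-to-noise ratio exceeds a constant depending only on the community sizes, an algorithm that sees only the graph finds the number of communities, estimates all parameters consistently and attains the Bayes-optimal accuracy in time $O(n\log^2 n)$, with unequal degrees, zero entries and singular connectivity matrices allowed; (ii) at every constant degree, if the communities can be told apart better than by chance when the parameters are known, then the parameters can be learned and an agnostic estimator is as accurate as any estimator that knows them, and for rational parameters the same holds within polynomial time; (iii) the hypothesis in (ii) cannot be dropped.
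\end{abstract}

\section{Introduction}
This paper asks how much accuracy is lost in the general sparse SBM by not knowing the parameters. In this model each of $n$ vertices joins community $i\in[k]$ with probability $p_i$, and two vertices in communities $i$ and $j$ are adjacent with probability $Q_{ij}/n$. Degrees are bounded on average, so a positive fraction of the vertices is misclassified by every algorithm. The natural goal is to make this fraction as small as it could be if $k$, $p$ and $Q$ were given.

The starting point is the main partial recovery theorem of Abbe and Sandon.

\medskip\noindent{\bf Theorem} \cite{AS15b}. {\it Suppose that $Q$ has distinct rows and $Q^k$ has positive entries. For all large $c$, {\tt Agnostic-sphere-comparison}, given a lower bound on $\min_i p_i$, has accuracy $1-e^{-\Omega(c)}$ in the model with matrix $cQ/n$, and runs in time $n^{1+O(1/\ln c)}$.}
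\medskip

In \cite{AS15b} the lower bound is dispensed with, and the parameters are learned, only when $c\to\infty$ with $n$. Bounded degrees cause two difficulties. First, every labelling has a constant error rate, so the edge densities between its classes are biased estimates of $Q$. Second, the optimal accuracy depends on neighbourhoods of unbounded depth and not only on degree profiles. We resolve both for large constant signal-to-noise ratio, and then treat all constant degrees.

\subsection{Related results with known parameters}
Belief propagation (BP) was predicted to be optimal in \cite{DKMZ11}. For two symmetric communities, Mossel, Neeman and Sly \cite{MNS16} proved that a variant of it is optimal at large signal-to-noise ratio. After progress in \cite{ACGP21}, Yu and Polyanskiy \cite{YP22} reached the Kesten--Stigum threshold, and \cite{HHMRS26} gives a robust algorithm in nearly linear time. Gu and Polyanskiy \cite{GP23} treat $k$ symmetric communities.

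The closest result for asymmetric models is due to Chin and Sly \cite{CS21}. They attain the optimal accuracy at large signal-to-noise ratio with known parameters. They assume that all communities have the same expected degree, that the transition matrix of the broadcast process has entries bounded below, and that its second eigenvalue is small enough. Theorem \ref{thm1} needs none of these assumptions. For symmetric models, the ranges of signal-to-noise ratio in \cite{YP22,GP23} are wider than that of Theorem \ref{thm1}.

\subsection{Related results with unknown parameters}
For diverging degrees, agnostic algorithms attain the optimal error exponent \cite{YP16,APY23}. These results do not determine the optimal error at constant degree.

At constant degree, the parameters of two symmetric communities can be estimated above the Kesten--Stigum threshold by counting cycles \cite{MNS15}. For symmetric models they cannot be estimated below the weak recovery threshold \cite{MNS15,MSS24}. Counts of trees give consistent estimates when $k$ is known and a linear independence condition on the degree structure holds \cite{BCL11}. Abbe, Li and Sly \cite{ALS20} learn the part of a sparse graphon that lies above the Kesten--Stigum threshold. When a general sparse SBM can be learned is one of the questions raised in \cite{Abb18}. Theorem \ref{thm2} gives a sufficient condition with no spectral hypothesis, and adds optimal recovery.

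\section{Results}
\subsection{Definitions and terminology}
A parameter $\theta=(k,p,Q)$ consists of an integer $k\ge2$, a probability vector $p\in(0,1)^k$ and a nonzero symmetric matrix $Q\in[0,\infty)^{k\times k}$. It is fixed as $n\to\infty$. The hidden labels $\sigma_v$, $v\in V=[n]$, are i.i.d.\ with law $p$. Given $\sigma$, the graph $G$ contains each pair $uv$ independently with probability $Q_{\sigma_u\sigma_v}/n$. We write $V_i=\sigma^{-1}(i)$, $P=\mathrm{diag}(p)$, and
\[
\delta=\min_ip_i,\qquad d=\max_i(Qp)_i,\qquad q=\max_{i,j}Q_{ij}\le d/\delta .
\]
``With high probability'' (whp) means with probability $1-o(1)$. Running times count arithmetic operations.

Estimators may be randomized. An estimator is \emph{informed} if it may depend on $\theta$, and \emph{agnostic} if its only input is $G$. An agnostic algorithm \emph{learns} $\theta$ if it outputs $(\hat k,\hat p,\hat Q)$ such that $\hat k=k$ whp and, after relabelling the communities, $(\hat p,\hat Q)\to(p,Q)$ in probability.

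\begin{definition}
The agreement $\agr(\tau)$ of a labelling $\tau:V\to\mathbb N$ is the maximum of $\frac1n|\{v:\tau_v=\pi(\sigma_v)\}|$ over injections $\pi:[k]\to\mathbb N$. The confusion matrix of $\tau$ has entries $|\{v\in V_i:\tau_v=a\}|/|V_i|$.
\end{definition}

\begin{definition}
In the tree associated with $\theta$, the root has a label drawn from $p$, and a vertex with label $i$ has independent Poisson$(Q_{ij}p_j)$ numbers of children with label $j$. Let $\alpha_R$ be the optimal probability of guessing the label of the root from the first $R$ generations of the tree and the labels in generation $R$. This sequence is non-increasing, and we set $\alpha^*(\theta)=\lim_R\alpha_R$.
\end{definition}

We measure the signal by
\[
\SNR=\frac1d\,\min_{i\ne j}\Big(\frac12\sum_lp_l|Q_{il}-Q_{jl}|\Big)^2 .
\]
It is positive exactly when the rows of $Q$ are distinct, and it is linear in the scale of $Q$. For $k$ symmetric communities with entries $a$ and $b$, it equals the usual ratio $\frac{(a-b)^2}{k(a+(k-1)b)}$.

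\subsection{Optimal recovery in quasi-linear time}
\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ such that the following holds for every $\theta$ with $\SNR\ge C_0k/\delta^2$. The algorithm {\tt Agnostic-belief-propagation}, whose only input is $G$, runs in time $O(n\log^2n)$ whp, learns $\theta$, and outputs a labelling $\hat\sigma$ with
\[
\agr(\hat\sigma)\to\alpha^*(\theta)\quad\text{in probability.}
\]
This is optimal: for all $\e>0$, every informed estimator $\tau$ with values in $[k]$ satisfies $\agr(\tau)\le\alpha^*(\theta)+\e$ whp.
\end{theorem}

In the setting of \cite{AS15b} this gives the following. Here
$D_+(f,g)=\sup_{0<t<1}\sum_l\big(tf_l+(1-t)g_l-f_l^tg_l^{1-t}\big)$ is the CH-divergence of \cite{AS15a}.

\begin{corollary}\label{cor}
If $Q$ has distinct rows, then Theorem \ref{thm1} applies to $(k,p,cQ)$ for all large constants $c$. As $c\to\infty$, the optimal error satisfies
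\[
1-\alpha^*(k,p,cQ)=\exp\Big(-(1+o(1))\,c\min_{i\ne j}D_+\big((QP)_i,(QP)_j\big)\Big),
\]
where $(QP)_i$ is the $i$-th row of $QP$.
\end{corollary}

\subsection{Recovery at arbitrary degrees}
At lower signal the optimal accuracy is not known in general, and it is not expected to be attainable efficiently \cite{DKMZ11}. One can still compare agnostic estimators with informed ones.

\begin{definition}
An estimator with values in a fixed set $[L]$ \emph{distinguishes the communities} if, for some $\e>0$, every two rows of its confusion matrix are whp at $\ell_\infty$-distance at least $\e$. We call $\theta$ \emph{distinguishable} if some informed estimator distinguishes the communities.
\end{definition}

Different estimators may be used for different pairs of communities, since they can be combined into a product labelling. For $k=2$ the condition is weak recovery. It holds at any sparsity if the expected degrees $(Qp)_i$ are distinct, because one can label vertices according to whether they are isolated. Thus almost every $\theta$ is distinguishable. The condition also covers models with equal degrees, including those in which no efficient algorithm is known to distinguish the communities.

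We say that $\hat\sigma$ \emph{matches} $\tau$ if for every $\e>0$, uniformly in $\alpha$,
\[
\pp(\agr(\hat\sigma)\ge\alpha-\e)\ge\pp(\agr(\tau)\ge\alpha)-o(1).
\]
Then $\hat\sigma$ is asymptotically as accurate as $\tau$, both whp and in expectation.

\begin{theorem}\label{thm2}
{\bf(i)} There is an agnostic algorithm (with no bound claimed on its running time) which, for every distinguishable $\theta$, learns $\theta$ and matches every informed estimator with values in $[k]$.

{\bf(ii)} Let $\mathcal A$ and $\mathcal A'$ be algorithms, possibly equal, that receive a rational parameter and a graph and halt within $t(n)\ge n$ steps, where $\mathcal A$ outputs labels in $[k]$. There is an agnostic algorithm, running in time $n^{1+o(1)}t(n)$ whp, which learns $\theta$ and matches $\mathcal A(\theta,G)$ for every rational $\theta$ such that $\mathcal A'(\theta,G)$ distinguishes the communities.
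\end{theorem}

No value of the degree is excluded, even if it is a point of phase transition. It is natural to hope that distinct rows would suffice in part (i). This is false.

\begin{theorem}\label{thm3}
There are two parameters, each having a matrix with distinct rows, such that no agnostic estimator matches all informed estimators under both, and no agnostic algorithm learns both.
\end{theorem}

\section{Proof Techniques and Algorithms}
All our algorithms produce a list of labellings by guessing the unknown quantities, and then select one labelling by validation. Throughout,
\[
K=\lfloor(\log\log n)^{1/4}\rfloor
\]
bounds the range of the guesses. Since $K$ grows so slowly, the algorithms are of asymptotic interest only.

\subsection{The {\tt Star-validation} algorithm}
We need to measure the agreement of a labelling with labels that we never see. For a labelling $\tau$, define the expected degree profiles and their separation by
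\[
\mu_{ia}(\tau)=\frac1n\sum_uQ_{i\sigma_u}\one\{\tau_u=a\},\qquad
\sep(\tau)=\min_{i\ne j}\max_a|\mu_{ia}(\tau)-\mu_{ja}(\tau)| .
\]
For $f:V\to[0,1]$, let $x_i(f)=\frac1n\sum_uQ_{i\sigma_u}f(u)$. Stars that are independent of $f$, with their leaves weighted by $f$, reveal the moments of the measure $\sum_ip_i\delta_{x_i(f)}$. If the atoms of this measure are distinct, Lagrange interpolation isolates the contribution of each community. To obtain independent stars, we delete about $n^{1/4}$ of them from $G$. The remaining graph is $o(1)$-close in total variation to a fresh sample of the \emph{same} model, so validation costs no accuracy.

Selecting from a list by means of held-out data is used for the SBM in \cite{HS17}, and star counts are used as moments in \cite{BCL11,ALS20}. Counting atoms by Hankel determinants is classical \cite{Lin89}. Determinants of this kind also appear in \cite{AS15b}.

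Let $T_a$ be the star with a centre and $a$ leaves, $0\le a\le2K$. Let $T_{a,b}$ be the tree with two adjacent centres carrying $a$ and $b$ leaves, $0\le a,b\le K$. A \emph{copy} of such a tree $T$ is an injection of its vertices into $V$ that maps edges to edges of $G$. Let $N_T$ be the number of copies.

\medskip\noindent{\bf The {\tt Star-validation} algorithm.} The inputs are $G$ and a \emph{list generator}, that is, a randomized procedure that maps a graph to at most $\exp(\log^2n)$ labellings with values in $[n]$. If a step is undefined, the output is arbitrary.

(1) For each of the trees $T$ above, draw $s=\lceil n^{1/4}\rceil$ independent uniform copies. Delete all their edges from $G$ to obtain $G'$. For a function $\phi$ on copies, let $\langle\phi\rangle_T$ be $N_T/n$ times its average over the sample.

(2) Run the generator on $G'$. Draw $w_1,\dots,w_n$ uniformly from $[0,1]$, and associate with each listed $\tau$ the function $f(v)=w_{\tau_v}$.

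(3) For these functions $f$, listed labellings $\tau$ and labels $c$, define
\[
\hat m_a(f)=\Big\langle\prod_{\rm leaves}f\Big\rangle_{T_a},\quad
\hat m_a(f;\tau,c)=\Big\langle\one\{\tau_{\rm centre}=c\}\prod_{\rm leaves}f\Big\rangle_{T_a},\quad
\hat m_{a,b}(f)=\Big\langle\prod_{\rm leaves}f\Big\rangle_{T_{a,b}} .
\]

(4) Let $\hat\Delta_r(f)=\det(\hat m_{a+b}(f))_{0\le a,b<r}$. Let $\hat k$ be the largest $r\le K$ with $\max_f\hat\Delta_r(f)>n^{-1/20}$, and let $f^*$ maximize $\hat\Delta_{\hat k}$.

(5) Find the monic polynomial $\sum_bg_bz^b$ of degree $\hat k$ with $\sum_bg_b\hat m_{a+b}(f^*)=0$ for $0\le a<\hat k$. Let $\sum_a\ell_{ia}z^a$, $i\in[\hat k]$, be the Lagrange polynomials of its roots. Set
\[
\hat p_i=\sum_a\ell_{ia}\hat m_a(f^*),\quad
\hat Q_{ij}=\frac{\sum_{a,b}\ell_{ia}\ell_{jb}\hat m_{a,b}(f^*)}{\hat p_i\hat p_j},\quad
\hat J_{ic}(\tau)=\sum_a\ell_{ia}\hat m_a(f^*;\tau,c).
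\]

(6) Output $(\hat k,\hat p,\hat Q)$ and a listed labelling $\hat\sigma$ with values in $[\hat k]$ that maximizes $\max_\pi\sum_i\hat J_{i\pi(i)}(\hat\sigma)$, where $\pi$ ranges over permutations.

\begin{proposition}\label{valid}
The law of $(\sigma,G')$ is within $o(1)$ of the law of $(\sigma,G)$ in total variation. Suppose that for every $\eta>0$ there is $\gamma>0$ such that, for large $n$, the generator applied to $G$ lists a labelling with $\sep\ge\gamma$ with probability at least $1-\eta$. Then {\tt Star-validation} learns $\theta$. Moreover, for every $\e>0$, whp $\agr(\hat\sigma)\ge\agr(\tau)-\e$ for all labellings $\tau$ with values in $[k]$ listed in step (2).
\end{proposition}

\subsection{The {\tt Agnostic-belief-propagation} algorithm}\label{algbp}
For Theorem \ref{thm1}, the list must contain a labelling of nearly optimal accuracy. As in \cite{MNS16}, we remove neighbourhoods of the vertices to be classified, cluster the rest of the graph roughly, and run BP inwards from the rough labels.

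The main point is that rough labels far from the root of the tree are as useful as true labels. We use the degradation method of \cite{ACGP21,GP23}, in which the difference of a Bhattacharyya potential between two comparable channels is shown to contract. The new ingredient is to weight each pair of communities by its Hellinger distance. An inequality for the $2\times2$ minors of $Q$ then gives a contraction with no symmetry or positivity assumption (Lemma \ref{concave}).

\medskip\noindent{\bf The {\tt Spectral-list} algorithm.} For each $k',L\in[K]$, repeat the following $K$ times. Delete the edges at vertices of degree larger than $L$, and let $A_L$ be the resulting adjacency matrix. Compute by randomized subspace iteration a matrix $Z$ with $k'$ orthonormal columns that approximates the top singular space of $A_L$. Pick $k'$ independent uniform vertices as centres, and list the labelling that assigns each vertex to the centre whose row of $A_LZ$ is nearest to its own.

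\medskip\noindent{\bf The {\tt Agnostic-belief-propagation} algorithm.} Run {\tt Star-validation} with the following generator.

(1) List the outputs of {\tt Spectral-list} on the whole graph.

(2) Assign the vertices independently and uniformly to groups $S_1,\dots,S_K$. Perform steps (3)--(5) for all $R,k'\in[K]$.

(3) For each $t$, call the distance of a vertex from $S_t$ its level, and call its neighbours at the next level its children. Let $U_t$ be the set of vertices of level larger than $R$ (possibly infinite). Run {\tt Spectral-list} on the subgraph induced by $U_t$.

(4) A \emph{guess} for $S_t$ consists of one of these labellings $\tau$ with values in $[k']$, a parameter $\theta'=(k',p',Q')$ and a $k'\times k'$ stochastic matrix $M'$, with all entries of $p',Q',M'$ in $[0,K]\cap\frac1K\mathbb Z$. The \emph{observed tree} of $v\in S_t$ is obtained by unfolding the child relation to depth $R+1$ and marking the vertices of that depth by $\tau$. Give $v$ the most likely root label for its observed tree, computed for the tree of $\theta'$ with labels at depth $R+1$ passed through $M'$. One pass of BP from level $R+1$ to level $0$ does this for all $v\in S_t$.

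(5) List every labelling of $V$ obtained by choosing one guess for each group.

\subsection{The {\tt Probing} algorithm}\label{algprobe}
For Theorem \ref{thm2}, an estimator that distinguishes the communities need not have separated profiles, since $Q$ may be singular. However, the estimator can only learn about a vertex through its edges. So we observe how its output reacts when an edge is added.

\medskip\noindent{\bf The {\tt Probing} algorithm.} The inputs are $G$, an estimator $\tau$, and integers $L,m,D,J$.

(1) Fix the random bits of $\tau$. Choose a uniform set $S$ of $m$ vertices, and delete the edges meeting $S$ to obtain $G_0$. Let $\Omega$ be the set of pairs $vu$ with $v\in S$ and $u\notin S$. For $F\subseteq\Omega$, let $Y(F)$ be the restriction to $S$ of $\tau(G_0+F)$.

(2) For $y\in[L]^S$, $v\in S$ and $F\subseteq\Omega$, set $f_{y,v,F}(u)=\one\{Y(F\cup\{vu\})=y\}$ for $u\notin S$, and $f_{y,v,F}=0$ on $S$. A \emph{random probe} is such a function with $y$ and $v$ uniform, $|F|$ uniform in $\{0,\dots,D\}$, and $F$ uniform given its size.

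(3) Draw $J$ independent probes and output the labelling $\tau'_u=(f_1(u),\dots,f_J(u))$, viewed as taking values in $[2^J]$. This uses at most $Jn$ runs of $\tau$.

\begin{proposition}\label{probe}
Suppose that $\tau$ takes values in $[L]$ and distinguishes the communities. For every $\eta>0$ there are $m,D,J$ and $\gamma>0$ such that $\pp(\sep(\tau')\ge\gamma)\ge1-\eta$ for all large $n$.
\end{proposition}

\section{Open problems}
The factor $k/\delta^2$ in Theorem \ref{thm1} comes from the spectral step; our analysis of BP only needs $\SNR\ge8\log(96k/\delta)$. It remains open to determine exactly when the optimal accuracy can be attained efficiently. We also do not know whether distinguishability is necessary for learning away from critical points. At the Kesten--Stigum threshold itself, cycles can detect structure that cannot be recovered \cite{MSS24}. Finally, it would be useful to have a practical version of {\tt Star-validation}.

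\section{Appendix}
We use the following standard properties of the model (see \cite{BJR07}). Whp, $\bar p_i:=|V_i|/n=p_i+O(n^{-1/3})$ and all degrees are at most $\log n$. For fixed $R$, the labelled $R$-neighbourhoods of a fixed number of uniform vertices converge in law to independent copies of the first $R$ generations of the tree. Consequently, the empirical distribution of the labelled $R$-neighbourhoods converges in probability.

\subsection{Validation}
We condition on a $\sigma$ with $\bar p=p+O(n^{-1/3})$ in the next lemma and wherever we use it. Let $r_{uv}=Q_{\sigma_u\sigma_v}/n$. For a map $x$ from the vertices of $T$ to $V$, let $r(x)=\prod_{e\in T}r_{x(e)}$. Let $Z_T=\E[N_T\mid\sigma]$, which is the sum of $r(x)$ over injective $x$. Let $X$ denote the whole sample drawn in step (1) of {\tt Star-validation}.

In the \emph{ideal experiment}, $G'$ is drawn from the SBM given $\sigma$. Independently, for each $T$, the $s$ injections are drawn i.i.d.\ with probabilities $r(x)/Z_T$.

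\begin{lemma}\label{palm}
For all the trees $T$ we have $Z_T=n^{1+o(1)}$, and whp $N_T=(1+O(n^{-2/5}))Z_T$ for all of them. The laws of $(G',X)$ in the real and ideal experiments are at total variation distance $o(1)$.
\end{lemma}
\begin{proof}
There are $O(K^2)$ trees, each with $|T|\le2K+2$ vertices. Clearly $Z_T\le nq^{|T|-1}$. Mapping the two colour classes of $T$ into communities $i,j$ with $Q_{ij}=q$ gives $Z_T\ge(\delta n/2)^{|T|}(q/n)^{|T|-1}$. Hence $Z_T=n^{1+o(1)}$.

Two copies are dependent only if they share an edge, and then their union is connected. There are at most $(|T|+1)^{|T|}$ ways to overlap, and each contributes at most $n(1+q)^{2|T|}$ to the variance of $N_T$. So the variance is at most $n^{1+o(1)}$, and Chebyshev's inequality gives the estimate on $N_T$.

If all degrees are at most $\log n$, each edge lies in at most $n^{o(1)}$ copies. Thus in the real experiment two sampled copies share an edge with probability at most $s^2n^{-1+o(1)}+o(1)=o(1)$.

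Consider an outcome $(g',x)$ of the real experiment in which the copies are edge-disjoint, and let $F$ be the set of their edges. Necessarily $G=g'\cup F$, and $g'\cap F=\emptyset$. The real and ideal probabilities of this outcome are
\[
\pp(G=g')\prod_{e\in F}\frac{r_e}{1-r_e}\prod_TN_T(g'\cup F)^{-s}
\qquad\text{and}\qquad
\pp(G=g')\prod_{e\in F}r_e\prod_TZ_T^{-s}.
\]
The ratio of the second to the first is $\prod_{e\in F}(1-r_e)\prod_T(N_T/Z_T)^s$. It tends to $1$ in probability in the real experiment, because $|F|\le n^{1/4+o(1)}$ and $sK^2n^{-2/5}\to0$. The total variation distance equals the real expectation of $(1-\text{ratio})_+$, so it tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{valid}]
The first assertion follows from Lemma \ref{palm}.

\emph{Moments.} In the ideal experiment, the list and the weights $w_a$ are independent of $X$ given $\sigma$. By Hoeffding's inequality, each sample average in step (3) is within $n^{-1/10}$ of its mean $Z_T^{-1}\sum_xr(x)\phi(x)$, except with probability $2\exp(-2n^{1/20})$. There are $\exp(O(\log^2n))$ such averages. So whp all are accurate, and by Lemma \ref{palm} the same is true in the real experiment. Including non-injective maps changes $\frac1n\sum_xr(x)\phi(x)$ by at most $n^{-1+o(1)}$, and the sum then factorizes over the leaves. Put $J_{ic}(\tau)=\frac1n|\{v\in V_i:\tau_v=c\}|$ and $x_i=x_i(f)\in[0,q]$. We obtain, whp and with uniform error $n^{-1/10+o(1)}$,
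\begin{equation}\label{moments}
\hat m_a(f)\approx\sum_i\bar p_ix_i^a,\qquad
\hat m_a(f;\tau,c)\approx\sum_iJ_{ic}(\tau)x_i^a,\qquad
\hat m_{a,b}(f)\approx\sum_{i,j}\bar p_i\bar p_jQ_{ij}x_i^ax_j^b .
\end{equation}

\emph{The number of communities.} Let $\Delta_r(f)$ be the Hankel determinant of the exact moments $\sum_i\bar p_ix_i^a$. Since $K^2=o(\log n)$, we have $|\hat\Delta_r(f)-\Delta_r(f)|\le n^{-1/10+o(1)}$ for all $r\le K$. The Vandermonde factorization of the Hankel matrix gives
\[
\Delta_r(f)=0\quad(r>k),\qquad\Delta_k(f)=\prod_i\bar p_i\prod_{i<j}(x_i-x_j)^2 .
\]
Fix $\eta>0$. With probability at least $1-\eta-o(1)$, some listed $\tau$ has $\sep(\tau)\ge\gamma$. For its function $f$, the difference $x_i-x_j=\sum_aw_a(\mu_{ia}-\mu_{ja})$ has a density bounded by $1/\gamma$ with respect to the choice of the weights. So all these differences exceed $\eta\gamma/k^2$ in absolute value, except with probability $\eta$. Therefore, with probability at least $1-2\eta-o(1)$, $\max_f\Delta_k(f)$ is at least a positive constant depending on $\eta$ and $\theta$. In that case $\hat k=k$, and $\Delta_k(f^*)$ is also bounded below. Since $x_i\le q$, so is $\min_{i\ne j}|x_i(f^*)-x_j(f^*)|$.

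\emph{Parameters and selection.} With the exact moments on the right of \eqref{moments}, step (5) finds the polynomial $\prod_i(z-x_i(f^*))$. It then returns $\bar p$, $Q$ and $J(\tau)$ exactly, up to one common relabelling of the communities. The linear system has determinant bounded below, and the roots are real, bounded and separated. So errors $o(1)$ in the moments cause errors $o(1)$ in the output, uniformly in $\tau$. Finally, $\agr(\tau)=\max_\pi\sum_iJ_{i\pi(i)}(\tau)$ when $\tau$ takes values in $[k]$. As $\eta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Belief propagation on the tree}
A \emph{channel} $W$ is a family of probability distributions $W_1,\dots,W_k$ on a countable set. It is a \emph{degradation} of $W'$ if it is obtained by passing the output of $W'$ through a stochastic kernel. Every channel is a degradation of the identity channel $I$. Define
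\[
\acc(W)=\sum_y\max_ip_iW_i(y),\qquad B_{ij}(W)=\sum_y\sqrt{W_i(y)W_j(y)} .
\]
Degradation decreases $\acc$ and increases $B_{ij}$.

Let $\BP(W)$ be the channel that, on input $i$, outputs a Poisson multiset with intensity $\lambda_i(y)=\sum_lQ_{il}p_lW_l(y)$. The map $\BP$ preserves degradation. The channel $\BP^R(W)$ outputs $R$ generations of the tree with the labels of the last generation passed through $W$. In particular $\alpha_R=\acc(\BP^R(I))$.

For $x\in[0,\infty)^k$, define
\[
H_{ij}^2=\sum_lp_l\big(\sqrt{Q_{il}}-\sqrt{Q_{jl}}\big)^2,\quad
\psi_{ij}(x)=\Big(\sqrt{(Qx)_i}-\sqrt{(Qx)_j}\Big)^2,\quad
\varphi(x)=\sum_{l<m}H_{lm}\sqrt{x_lx_m}.
\]
With $x(y)=(p_lW_l(y))_l$, put
\[
\Psi_{ij}(W)=\sum_y\psi_{ij}(x(y)),\qquad
\Phi(W)=\sum_y\varphi(x(y))=\sum_{l<m}\sqrt{p_lp_m}\,H_{lm}B_{lm}(W).
\]
Then $\Psi_{ij}(I)=H_{ij}^2$ and $\Phi(I)=0$. The Bhattacharyya coefficient of Poisson laws with means $a$ and $b$ is $e^{-(\sqrt a-\sqrt b)^2/2}$, so
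\begin{equation}\label{bhat}
B_{ij}(\BP(W))=e^{-\Psi_{ij}(W)/2}.
\end{equation}

\begin{lemma}\label{concave}
Let $\kappa=48/\delta$. If $W$ is a degradation of $W'$, then for all $i\ne j$,
\[
\Psi_{ij}(W')-\Psi_{ij}(W)\le\kappa H_{ij}\big(\Phi(W)-\Phi(W')\big).
\]
\end{lemma}
\begin{proof}
It suffices to show that $\psi_{ij}+\kappa H_{ij}\varphi$ is concave. Indeed, this function is continuous and homogeneous of degree one, so concavity makes it superadditive. Its sum over the outputs then increases under degradation.

Take $x$ with positive entries and a direction $h$, and put $z_l=h_l/x_l$. The second derivative of $\varphi$ in direction $h$ is
\begin{equation}\label{phi2}
\varphi''=-\frac14\sum_{l<m}H_{lm}\sqrt{x_lx_m}\,(z_l-z_m)^2 .
\end{equation}
If row $i$ or row $j$ of $Q$ vanishes, $\psi_{ij}$ is linear and we are done. Otherwise $A=(Qx)_i$ and $A'=(Qx)_j$ are positive. For $l<m$ write $u=\sqrt{Q_{il}Q_{jm}}$ and $w=\sqrt{Q_{im}Q_{jl}}$. Then $\psi_{ij}''=\frac12\sqrt{AA'}\,\xi^2$, where
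\[
\xi=\frac{(Qh)_i}{A}-\frac{(Qh)_j}{A'}=\sum_{l<m}\omega_{lm}\frac{u^2-w^2}{u^2+w^2}(z_l-z_m),\qquad
\omega_{lm}=\frac{(u^2+w^2)x_lx_m}{AA'} ,
\]
and terms with $u=w=0$ are omitted. We have $\sum_{l<m}\omega_{lm}\le1$, and hence $\sqrt{AA'}\,\omega_{lm}\le\sqrt{(u^2+w^2)x_lx_m}$. By Cauchy--Schwarz,
\[
\psi_{ij}''\le\frac12\sum_{l<m}\frac{(u^2-w^2)^2}{(u^2+w^2)^{3/2}}\sqrt{x_lx_m}\,(z_l-z_m)^2 .
\]
In view of \eqref{phi2}, it remains to prove the second inequality in
\begin{equation}\label{minor}
\frac{(u^2-w^2)^2}{(u^2+w^2)^{3/2}}\le\frac{2(u-w)^2}{\sqrt{u^2+w^2}}\le24\,gg',\qquad
g=\frac{H_{ij}}{\sqrt\delta},\quad g'=\frac{H_{lm}}{\sqrt\delta}.
\end{equation}

Consider the $2\times2$ array $s_{ab}=\sqrt{Q_{ab}}$ with $a\in\{i,j\}$ and $b\in\{l,m\}$, and let $s$ be its largest entry. Entries in one column differ by at most $g$. Because $Q$ is symmetric, entries in one row differ by at most $g'$. The identities
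\[
u-w=s_{il}(s_{jm}-s_{im})+s_{im}(s_{il}-s_{jl})=s_{il}(s_{jm}-s_{jl})+s_{jl}(s_{il}-s_{im})
\]
give $|u-w|\le2s\min(g,g')$. If $s\ge2(g+g')$, then all four entries are at least $s/2$. So $\sqrt{u^2+w^2}\ge\sqrt2s^2/4$, and the middle term of \eqref{minor} is at most $16\sqrt2\,gg'$. Otherwise $s<4\max(g,g')$, and the middle term is at most $2|u-w|\le16gg'$.
\end{proof}

Call a $k\times k$ stochastic matrix $M$ \emph{good} if $M_{ii}\ge3/4$ for all $i$. For such a matrix and any row vector $v$,
\begin{equation}\label{good}
\|vM\|_1\ge\|v\|_1-\|v(M-I)\|_1\ge\tfrac12\|v\|_1 .
\end{equation}

\begin{lemma}\label{tree}
If $\SNR\ge8\log(96k/\delta)$, there is a sequence $\e_R\to0$ such that $\acc(\BP^R(M))\ge\alpha^*-\e_R$ for every good matrix $M$.
\end{lemma}
\begin{proof}
Put $\beta=e^{-\SNR/8}$, so that $\kappa k\beta\le1/2$ and $\SNR>47$. Call a channel good if it can be degraded to a good matrix. We will use $\sum_{i<j}\sqrt{p_ip_j}\le k/2$.

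\emph{Step 1: goodness is preserved.} For a good matrix $M$, the intensities $\lambda_i$ of $\BP(M)$ are the rows of $QPM$ and have total mass at most $d$. By Cauchy--Schwarz and \eqref{good},
\[
\Psi_{ij}(M)\ge\frac{\|\lambda_i-\lambda_j\|_1^2}{4d}\ge\frac{\SNR}4 .
\]
For $M=I$ the same calculation gives $H_{ij}^2\ge\SNR$. By \eqref{bhat}, every good channel $W$ therefore satisfies $B_{ij}(\BP(W))\le\beta$. Maximum likelihood decoding of $\BP(W)$ errs on input $i$ with probability at most $\sum_{j\ne i}B_{ij}(\BP(W))\le k\beta\le1/4$. Thus $\BP(W)$ is good.

\emph{Step 2: the potential becomes small.} Let $W$ be good. Lemma \ref{concave} with $W'=I$ gives $\Psi_{ij}(W)\ge H_{ij}^2-\kappa H_{ij}\Phi(W)$. Since $t\le e^{t/8}$ for $t\ge47$, it follows that
\begin{equation}\label{far}
H_{ij}\ge2\kappa\Phi(W)\quad\Longrightarrow\quad H_{ij}^2B_{ij}(\BP(W))\le H_{ij}^2e^{-H_{ij}^2/4}\le\beta .
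\end{equation}
For the other pairs, Step 1 gives $H_{ij}B_{ij}(\BP(W))\le2\kappa\Phi(W)\beta$. Summing over pairs,
\[
\Phi(\BP(W))\le\frac{k\beta}2\big(1+2\kappa\Phi(W)\big)\le\frac1{4\kappa}+\frac{\Phi(W)}2 .
\]
Write $W^R=\BP^R(M)$ and $I^R=\BP^R(I)$. As $\Phi(M)\le k\max_{i,j}H_{ij}$, there is $R_0$, independent of $M$, with $\Phi(W^R)\le1/\kappa$ for all $R\ge R_0$. From then on the hypothesis of \eqref{far} holds for all pairs.

\emph{Step 3: contraction.} The channel $W^R$ is a degradation of $I^R$. Put $\Gamma_R=\Phi(W^R)-\Phi(I^R)\ge0$. By \eqref{bhat}, the convexity of the exponential and Lemma \ref{concave},
\[
B_{ij}(W^{R+1})-B_{ij}(I^{R+1})\le\tfrac12B_{ij}(W^{R+1})\,\kappa H_{ij}\Gamma_R .
\]
Multiply by $\sqrt{p_ip_j}H_{ij}$, sum, and use \eqref{far}. For $R\ge R_0$ this gives $\Gamma_{R+1}\le\frac14\kappa k\beta\,\Gamma_R\le\Gamma_R/8$. So $\Gamma_R\to0$ uniformly in $M$.

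\emph{Step 4: accuracy.} For $x$ in the interior of the simplex and $\sum_lh_l=0$, equation \eqref{phi2} and $H_{lm}\ge1$ give
\[
-\varphi''\ge\frac14\sum_{l<m}x_lx_m(z_l-z_m)^2=\frac14\sum_l\frac{h_l^2}{x_l}\ge\frac14\|h\|_2^2 .
\]
Thus $\varphi(x)+\|x\|_2^2/8$ is concave on the simplex. Let $X$ and $X'$ be the posteriors of the root given the outputs of $W^R$ and $I^R$, coupled by the degradation, so that $X=\E[X'\mid X]$. Jensen's inequality gives $\Gamma_R=\E\varphi(X)-\E\varphi(X')\ge\E\|X'-X\|_2^2/8$. Hence
\[
\alpha^*-\acc(W^R)\le\E\max_iX'_i-\E\max_iX_i\le\sqrt{8\Gamma_R}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The upper bound follows the argument of \cite{MNS16}.

\begin{lemma}\label{upper}
For every $\theta$ and $\e>0$, every informed estimator $\tau$ with values in $[k]$ satisfies $\agr(\tau)\le\alpha^*+\e$ whp.
\end{lemma}
\begin{proof}
Fix $R$ and $m$. Choose independent uniform vertices $v_1,\dots,v_m$, and let $\mathcal B$ be the set of vertices at distance less than $R$ from them. Condition on $G$, $\tau$, the $v_r$ and the labels outside $\mathcal B$. The conditional law of the labels in $\mathcal B$ is proportional to
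\[
\prod_{u\in\mathcal B}p_{\sigma_u}\prod_{\text{edges }uw\text{ meeting }\mathcal B}Q_{\sigma_u\sigma_w}\prod_{\text{non-edges }uw\text{ meeting }\mathcal B}\big(1-Q_{\sigma_u\sigma_w}/n\big).
\]
Whp the $R$-neighbourhoods are disjoint trees of total size at most $\log n$, and the label proportions outside $\mathcal B$ are $p+O(n^{-1/3})$. The last product is then $(1+o(1))\prod_{u\in\mathcal B}e^{-(Qp)_{\sigma_u}}$, uniformly in the labels of $\mathcal B$. So, up to $o(1)$ in total variation, the $\sigma_{v_r}$ are conditionally independent, and the law $X_r$ of $\sigma_{v_r}$ is the posterior of the root in the tree model given the neighbourhood of $v_r$ and its labels at depth $R$. The variables $\max_iX_r(i)$ are asymptotically i.i.d.\ with mean $\alpha_R$.

Now apply Hoeffding's inequality three times. Except with probability $(2k!+1)e^{-2m\e^2}+o(1)$, for every permutation $\pi$,
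\[
\frac1n\sum_v\one\{\tau_v=\pi(\sigma_v)\}\le\frac1m\sum_r\one\{\tau_{v_r}=\pi(\sigma_{v_r})\}+\e\le\frac1m\sum_r\max_iX_r(i)+2\e\le\alpha_R+3\e .
\]
Since $m$, $R$ and $\e$ are arbitrary, the lemma follows.
\end{proof}

For the spectral step, which is of a standard type, we use two published results.
\begin{itemize}
\item \cite[Theorem 2.1]{LLV17}. Let a graph on $N$ vertices have independent edges with probabilities $r_{uv}$ and adjacency matrix $A$, and put $d_0=N\max r_{uv}$. With probability at least $1-1/N$ the following holds. If the edges meeting any set of at most $10N/d_0$ vertices are deleted, and the resulting adjacency matrix $A'$ has maximum degree $d'$, then $\|A'-\E A\|\le C(\sqrt{d_0}+\sqrt{d'})$ for an absolute constant $C$.
\item \cite[Theorem 1]{MM15}. For an $N\times N$ matrix $A$ with $E$ nonzero entries, randomized subspace iteration finds in time $O(k^2(N+E)\log N)$ a matrix $Z$ with $k$ orthonormal columns such that, with probability at least $0.99$, $\|A-ZZ^{\top}A\|$ is at most twice the $(k+1)$-th singular value of $A$.
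\end{itemize}

\begin{lemma}\label{spectral}
Let $\SNR\ge C_0k/\delta^2$ with $C_0$ large enough. Fix $\sigma$ and a set $U$ with $|U\cap V_i|/n\to p_i$ for all $i$. Then whp {\tt Spectral-list}, applied to the subgraph induced by $U$, lists a labelling $U\to[k]$ whose confusion matrix on $U$ is good.
\end{lemma}
\begin{proof}
Note that $q\ge d\ge\SNR\ge1$. Take $k'=k$ and $L=\lceil2q\rceil$, which are at most $K$ for large $n$. By Chebyshev's inequality a vertex has degree larger than $L$ with probability at most $1/q$. The number of such vertices has variance $O(n)$ by the Efron--Stein inequality, so whp it is at most $2|U|/q$. The matrix $\Xi=(Q_{\sigma_u\sigma_v}/n)_{u,v\in U}$ has rank at most $k$ and differs from the expected adjacency matrix only on the diagonal. The first result above gives $\|A_L-\Xi\|\le C_1\sqrt q$ whp, with $C_1$ absolute. Condition on a graph with this property.

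In each trial, with probability at least $0.99$, the matrix $\hat A=A_LZZ^\top$ satisfies $\|\hat A-\Xi\|\le3C_1\sqrt q$. Then $\|\hat A-\Xi\|_F^2\le18C_1^2kq$, as the difference has rank at most $2k$. Rows of $\Xi$ from different communities $i,j$ have squared distance
\[
\frac1n\sum_l(p_l+o(1))(Q_{il}-Q_{jl})^2\ge\frac{3d\,\SNR}n=:\rho^2 .
\]
Call $v$ typical if its rows in $\hat A$ and $\Xi$ are at distance less than $\rho/4$. The number of atypical vertices is at most
\[
\frac{288C_1^2kq}{\rho^2}\le\frac{96C_1^2kn}{\delta\,\SNR}\le\frac{\delta n}5 .
\]
With probability at least $(\delta/2)^k$, the $i$-th centre is a typical vertex of $V_i$ for every $i$. Distances between rows are the same in $\hat A$ and $A_LZ$, so every typical vertex is then labelled correctly and the confusion matrix is good. Since $K\to\infty$, whp one of the $K$ trials succeeds.
\end{proof}

We take $C_0$ large enough that the hypothesis of Lemma \ref{tree} holds as well.

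\begin{lemma}\label{list}
If $\SNR\ge C_0k/\delta^2$, the largest agreement of a $[k]$-valued labelling listed by the generator of Section \ref{algbp}, applied to $G$, has expectation at least $\alpha^*-o(1)$.
\end{lemma}
\begin{proof}
Fix $R$, take $k'=k$, and consider one group $S_t$. Let $\cF_0$ be generated by $\sigma$, $S_t$ and the edges meeting levels smaller than $R$. It determines the levels up to $R$ and the set $U_t$. Given $\cF_0$, the pairs inside $U_t$ and the pairs between level $R$ and $U_t$ are independently present with their original probabilities.

We have $\E|V\setminus U_t|=O(n/K)=o(n)$. So Lemma \ref{spectral} applies given $\cF_0$, and whp there is a listed labelling $\tau$ of $U_t$ with a good confusion matrix $M$. Choose the first one. Choose grid points $\theta'$ and $M'$ within $O(1/K)$ of $\theta$ and $M$. This guess is measurable with respect to the $\sigma$-field $\cF_1$ generated by $\cF_0$, the graph on $U_t$ and the randomness of {\tt Spectral-list}.

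The expected fraction of $v\in S_t$ within distance $2R$ of another vertex of $S_t$ is $O(1/K)$. For each other $v$ whose $R$-neighbourhood is a tree, the descendants of $v$ to depth $R$ form exactly this neighbourhood. Also, $S_t$ is independent of $(\sigma,G)$ and its size tends to infinity. Hence the empirical distribution over $v\in S_t$ of the labelled trees of descendants to depth $R$ converges in probability to the law of $R$ generations of the tree of $\theta$. This distribution is $\cF_0$-measurable. It lives on a countable set, so the convergence is in total variation.

Given $\cF_1$, a vertex $u$ of level $R$ has independent numbers of children with each mark $a$. Each is a sum of independent Bernoulli variables of mean $O(1/n)$, with total mean $(QPM)_{\sigma_ua}+o(1)$. These counts are independent for different $u$.

Let $v$ be uniform in $S_t$. By the last two paragraphs and Poisson approximation, the conditional law given $\cF_1$ of $\sigma_v$ and the observed tree of $v$ is within total variation distance tending to $0$ in probability of the law of the input and output of $\BP^{R+1}(M)$, with prior $p$. Coupling Poisson variables shows that this law changes by $o(1)$, uniformly in $M$, when $(\theta,M)$ is replaced by $(\theta',M')$. The rule in step (4) is optimal for $(\theta',M')$. By Lemma \ref{tree}, it therefore labels $v$ correctly with probability at least $\alpha^*-\e_{R+1}-o(1)$.

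The groups are identically distributed and have size $(1+o(1))n/K$ whp. The list contains the labelling that uses the above guess in every group, and all these guesses use the true names of the communities. Its expected agreement is at least $\alpha^*-\e_{R+1}-o(1)$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{spectral} with $U=V$, step (1) of the generator whp lists a labelling with a good confusion matrix $M$. Its profile matrix is $Q\,\mathrm{diag}(\bar p)M$, so by \eqref{good} its separation is bounded below by a positive constant. Proposition \ref{valid} now shows that the algorithm learns $\theta$. Together with Lemma \ref{list}, it also gives $\E\,\agr(\hat\sigma)\ge\alpha^*-o(1)$. Since $\hat\sigma$ is $[k]$-valued whp, Lemma \ref{upper} gives $\agr(\hat\sigma)\le\alpha^*+\e$ whp for every $\e>0$. Hence $\agr(\hat\sigma)\to\alpha^*$ in probability.

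It remains to bound the time. Whp $G$ has $O(n)$ edges. There are $K^{O(1)}$ subspace iterations, costing $K^{O(1)}n\log n$ in total. Each group has $K^{O(K^2)}$ guesses, so the list has size $K^{O(K^3)}=(\log n)^{o(1)}$, and each member takes $K^{O(1)}n$ operations. The number of copies of a tree with given centres depends only on their degrees and their number of common neighbours. So copies can be counted and sampled in time $O(n\log^2n)$. The other steps of {\tt Star-validation} are cheaper.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim holds because $\SNR$ is linear in $c$. By Step 1 of Lemma \ref{tree}, for the parameter $(k,p,cQ)$ every channel $\BP^R(I)$ can be degraded to a matrix $M$ with $M_{ii}\ge1-ke^{-\Omega(c)}$, uniformly in $R$. For Poisson laws with intensities $f$ and $g$, the inequality $\min(a,b)\le a^tb^{1-t}$ bounds the sum of the pointwise minima by $e^{-D_+(f,g)}$. Therefore
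\[
1-\alpha_{R+1}\le1-\acc(\BP(M))\le\sum_{i<j}\exp\big(-cD_+((QPM)_i,(QPM)_j)\big).
\]
As a supremum of continuous functions, $D_+$ is lower semicontinuous. This gives the upper bound on the error.

Conversely, $1-\alpha^*\ge1-\alpha_1$, which is at least $\delta$ times the sum of the pointwise minima of the Poisson laws with intensities $c(QP)_i$ and $c(QP)_j$. By thinning we may round $c$ up to an integer. Testing between these laws is then equivalent to testing from $c$ i.i.d.\ samples. By Chernoff's theorem \cite{Che52}, the error exponent of this test is $-\inf_{0<t<1}\log\sum_yW_i(y)^tW_j(y)^{1-t}$, where $W_i,W_j$ are the laws of one sample. This equals $D_+((QP)_i,(QP)_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\begin{proof}[Proof of Proposition \ref{probe}]
We choose $m$, $D$, $\gamma$ and $J$ in this order. Fix $i\ne j$, and define
\[
\Lambda(f)=\frac1n\sum_{u\notin S}(Q_{i\sigma_u}-Q_{j\sigma_u})f(u),
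\]
so that $|\Lambda(f)|\le q$ for $0\le f\le1$. Let $\cF$ be generated by $S$, $G_0$, the labels outside $S$ and the random bits of $\tau$. Given $\cF$, the labels in $S$ are i.i.d.\ with law $p$. Let $\mathcal D\in\cF$ be the event that $|\Lambda(\one)|<\gamma$ and that a random probe $f$ has $|\Lambda(f)|\ge\gamma$ with conditional probability less than $\gamma$. We claim that $\pp(\mathcal D)\le3\eta+o(1)$.

Let $F$ be the set of edges of $G$ in $\Omega$. Whp there is no edge inside $S$, so that $G=G_0+F$. Let $\mathcal E$ be the event that $S$ meets both $V_i$ and $V_j$, and that the empirical distributions of $Y(F)$ on $S\cap V_i$ and $S\cap V_j$ are at $\ell_\infty$-distance at least $\e/2$. Here $\e$ is the constant with which $\tau$ distinguishes the communities. Since $S$ is a uniform sample, $\pp(\mathcal E)\ge1-\eta-o(1)$ if $m$ is large.

For $t\in[0,1]$, let $\pp_t$ be the law in which each pair $vu\in\Omega$ with $\sigma_v=j$ instead belongs to $F$ with probability $((1-t)Q_{j\sigma_u}+tQ_{i\sigma_u})/n$. Under $\pp_1$, given $\cF$ and the set $S\cap(V_i\cup V_j)$, the division of this set between $V_i$ and $V_j$ is i.i.d.\ and independent of $Y(F)$. By Hoeffding's inequality, $\pp_1(\mathcal E\mid\cF)\le\eta$ if $m$ is large. Fix such an $m$.

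Now condition on $\cF$ and on the labels in $S$, and suppose that $\mathcal D$ holds. Differentiating the product measure gives
\begin{align*}
\frac{d}{dt}\pp_t(Y(F)=y)&=\sum_{v\in S\cap V_j}\sum_{u\notin S}\frac{Q_{i\sigma_u}-Q_{j\sigma_u}}n\,\E_t\big[\one\{Y(F\cup\{vu\})=y\}-\one\{Y(F\setminus\{vu\})=y\}\big]\\
&=\sum_{v\in S\cap V_j}\E_t\big[\Lambda(f_{y,v,F})-\one\{Y(F)=y\}\Lambda(\one)\big]+O(1/n).
\end{align*}
The second line uses that $F\setminus\{vu\}=F$ for all but $|F|$ pairs, and that $\E_t|F|\le mq$.

A given set $F$ with $|F|\le D$ has $\pp_t$-probability at most $(q/n)^{|F|}$. A random probe uses the triple $(y,v,F)$ with probability at least $\big(L^mm(D+1)(mn)^{|F|}\big)^{-1}$. On $\mathcal D$, a random probe satisfies $\E|\Lambda(f)|\le(1+q)\gamma$. Also $\pp_t(|F|>D)\le mq/D$. Hence
\[
\E_t|\Lambda(f_{y,v,F})|\le L^mm(D+1)(1+mq)^D(1+q)\gamma+\frac{mq^2}D .
\]
Choose $D$ large and then $\gamma$ small. Integrating over $t$ and summing over the $L^m$ values of $y$, we find that the conditional laws of $Y(F)$ under $\pp_0$ and $\pp_1$ are within $\eta+o(1)$ in total variation. Therefore $\pp(\mathcal D\cap\mathcal E)\le2\eta+o(1)$, and the claim follows.

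Choose $J$ with $(1-\gamma)^J\le\eta$. Outside $\mathcal D$, with probability at least $1-\eta$, one of the functions $\one,f_1,\dots,f_J$ has $|\Lambda|\ge\gamma$. Each of them is the indicator of a union of classes of $\tau'$. So for large $n$, rows $i$ and $j$ of $\mu(\tau')$ differ by at least $\gamma/2^{J+1}$ in some entry. The constants can be chosen to serve all pairs $i,j$ at once. A union bound over the pairs and a change of $\eta$ and $\gamma$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) We run {\tt Star-validation} with the following generator. Consider all $\theta'=(k',p',Q')$ with $k'\le K$ and entries in $[0,K]\cap n^{-2}\mathbb Z$. For each of them, list the outputs of:
\begin{itemize}
\item[(a)] for each $r\le K$, an estimator with values in $[r]$ that maximizes $\pp_{\theta'}(\sep\ge1/r)$, with $\sep$ defined using $Q'$;
\item[(b)] for each $\alpha\in\{0,\frac1n,\dots,1\}$, an estimator with values in $[k']$ that maximizes $\pp_{\theta'}(\agr\ge\alpha)$.
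\end{itemize}
These are Bayes rules in finite problems. They can be taken deterministic and found by exhaustive search. The list has size $n^{O(K^2)}\le\exp(\log^2n)$.

For large $n$ the grid contains a $\theta'$ with $k'=k$ whose entries are within $O(n^{-2})$ of those of $\theta$. Coupling the $n$ labels and the $\binom n2$ pairs one at a time shows that the laws of $(\sigma,G)$ under $\theta$ and $\theta'$ are within $O(1/n)$ in total variation. Replacing $Q$ by $Q'$ changes $\sep$ by $O(n^{-2})$.

Given $\eta>0$, take $J$ and $\gamma$ from Proposition \ref{probe}, and fix $r\ge\max(2^J,2/\gamma)$. The estimator $\tau'$ has $\sep\ge1/r$ under $\theta'$ with probability at least $1-\eta-o(1)$. Hence so does the estimator in (a). Under $\theta$, that estimator has $\sep\ge1/(2r)$ with probability at least $1-\eta-o(1)$. So Proposition \ref{valid} applies.

In the same way, for each $\alpha$ the estimator in (b) maximizes $\pp_\theta(\agr\ge\alpha)$ up to $O(1/n)$. Since $(\sigma,G')$ is $o(1)$-close in law to $(\sigma,G)$, the last assertion of Proposition \ref{valid} shows that $\hat\sigma$ matches every informed estimator with values in $[k]$.

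(ii) Consider all $\theta'$ with $k'\le K$ whose entries have numerators and denominators at most $K$. For each of them, list the output of $\mathcal A(\theta',\cdot)$, and list the outputs of {\tt Probing} applied to $\mathcal A'(\theta',\cdot)$ for all $(L,m,D,J)\in[K]^4$. There are $K^{O(K^2)}$ labellings, each needing at most $Kn$ runs of $\mathcal A$ or $\mathcal A'$. So {\tt Star-validation} takes time $n^{1+o(1)}t(n)$. A rational $\theta$ is among the $\theta'$ for all large $n$. Proposition \ref{probe} then verifies the hypothesis of Proposition \ref{valid}, which gives the conclusion.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $s=1/10$, and define $\theta$ and $\theta'$ by
\[
p=\Big(\frac45,\frac15\Big),\quad Q=\frac32\begin{pmatrix}1&0\\0&0\end{pmatrix};\qquad
p'=\Big(\frac25,\frac25,\frac15\Big),\quad Q'=\frac32\begin{pmatrix}1+s&1-s&0\\1-s&1+s&0\\0&0&0\end{pmatrix}.
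\]
In both models the vertices of the last community are isolated, and the others have expected degree $6/5$.

We first compare the two laws by the second moment method, as in \cite{MNS15}. The set $A$ of vertices outside the last community has the same law in both models. Given $A$, put $r=3/(2n)$ and let $\xi_u$ be independent uniform signs. The likelihood ratio of $G$ under $\theta'$ with respect to $\theta$ has second moment
\[
\E\prod_{\{u,v\}\subseteq A}\Big(1+\frac{s^2r}{1-r}\xi_u\xi_v\Big)\le\E\exp\Big(\frac{s^2r}{2(1-r)}\Big(\sum_{u\in A}\xi_u\Big)^2\Big)\le\Big(1-\frac{ns^2r}{1-r}\Big)^{-1/2}\le2 .
\]
By Cauchy--Schwarz, every property of the output of an agnostic algorithm that holds whp under $\theta$ also holds whp under $\theta'$. In particular, an algorithm cannot learn the number of communities in both models.

Now suppose that $\hat\sigma$ is agnostic and matches the constant labelling under $\theta$. Then whp $\agr(\hat\sigma)\ge4/5-10^{-3}$. Under $\theta$, all non-isolated vertices lie in $V_1$. Among the isolated vertices, the fraction in $V_1$ tends to
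\[
\rho=\frac{4e^{-6/5}}{4e^{-6/5}+1}>0.545 .
\]
Given $G$, the labels of the isolated vertices are exchangeable. By hypergeometric concentration, whp every class of $\hat\sigma$ has a fraction $\rho$ of its isolated vertices in $V_1$, up to $o(n)$ vertices.

Suppose that the class assigned to $V_1$ by the best injection omits $xn$ vertices. Compared with the constant labelling, each omitted non-isolated vertex loses $1$, and the omitted isolated vertices lose at least $2\rho-1>0.09$ on average. So $\agr(\hat\sigma)\le4/5-0.09x+o(1)$. It follows that whp one class of $\hat\sigma$ contains all but $0.012n$ vertices.

The same property holds whp under $\theta'$, where it forces $\agr(\hat\sigma)\le2/5+0.012+o(1)$. But under $\theta'$, labelling the vertices according to whether they are isolated gives agreement
\[
\frac15+\frac25\big(1-e^{-6/5}\big)-o(1)>0.47 .
\]
Thus $\hat\sigma$ does not match this estimator under $\theta'$. \qed

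\end{document}
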